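\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Gaps in the set of wave speeds and bistable spreading\\ for two species competitive chemotaxis systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invasion of a resident species by a competitor in a chemotaxis system with Lotka-Volterra kinetics on the line. Without chemotaxis, the speeds of traveling waves fill a half-line, whose endpoint is the spreading speed. Issa, Salako and Shen asked whether such a minimal wave speed exists in the presence of chemotaxis, and whether the chemical changes it. We show that it need not exist. On an open set of coefficients with arbitrarily small sensitivities, slow and fast waves connect the same two equilibria, while an interval of intermediate speeds carries no wave. For the same coefficients, two open sets of localized initial data invade at different speeds, whose ratio can be arbitrarily large. This happens both under competitive exclusion and under coexistence. We also show that chemotaxis can raise the least wave speed above any bound, and can lower it below the Lotka-Volterra minimal speed. The proofs rest on an asymptotic description of the set of wave speeds when the resident diffuses fast and grows slowly.
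\end{abstract}

\section{Introduction}

This paper deals with the speeds of invasion in the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=(u_x-\chi_1uv_x)_x+u(1-u-aw),& x\in\R,\\
w_t=(dw_x-\chi_2wv_x)_x+rw(1-bu-w),& x\in\R,\\
0=v_{xx}-\lambda v+\mu_1u+\mu_2w,& x\in\R,
\end{cases}
\end{equation}
where $a,b,d,r,\lambda,\mu_1,\mu_2>0$ and $\chi_1,\chi_2\ge0$. Here $u$ is the density of an invading species and $w$ that of a resident competitor. They secrete an attractant $v$ at the rates $\mu_1,\mu_2$ and respond to it with the sensitivities $\chi_1,\chi_2$. We consider bounded nonnegative solutions, so $v$ is determined by $(u,w)$.

We assume that the resident state ${\bf e}_2=(0,1)$ is unstable, and distinguish two cases.

\medskip
\noindent{\bf (E)} $0<a<1<b$, the {\it exclusion case}. We put ${\bf e}=(u^*,w^*)=(1,0)$.

\smallskip
\noindent{\bf (C)} $0<a,b<1$, the {\it coexistence case}. We put ${\bf e}=(u^*,w^*)=\big(\frac{1-a}{1-ab},\frac{1-b}{1-ab}\big)$.
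\medskip

For $\chi_1=\chi_2=0$, \eqref{sys} reduces to the Lotka-Volterra competition-diffusion system, which has a comparison principle. There is then a number $c_{LV}\in[c_0^*,2]$, where $c_0^*=2\sqrt{1-a}$, such that monotone waves from ${\bf e}$ to ${\bf e}_2$ exist exactly for the speeds $c\ge c_{LV}$. The same number is the spreading speed of localized invasions \cite{Kan,LLW,LWL}. It may exceed $c_0^*$ \cite{HS,HuHa}, and the threshold at which this begins is characterized in \cite{MXZ,WXZ}.

Chemotaxis destroys the comparison principle. For a single species, weak attraction nevertheless leaves the minimal speed unchanged \cite{Hen,SSX}, while strong repulsion increases it \cite{GHT,Hen}; see \cite{Shen} for a recent account. For two species, Issa, Salako and Shen \cite{ISS} constructed waves at all speeds above an explicit number under their hypotheses (H1), (H4), and either (H2) or (H3). They proved that the minimal speed is $c_0^*$ under a further hypothesis, which requires $d\le 2$. They left open whether \eqref{sys} has a minimal wave speed in general, and whether the chemical can speed up or slow down the invasion \cite[remarks after Theorem 1.4]{ISS}.

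Our objective is to answer these questions. We show that the chemical can do both, and that the classical picture, with one threshold speed which is also the spreading speed, can fail.

\subsection{Definition of traveling wave solutions and of their speeds}

A {\it traveling wave with speed $c$} is a positive classical solution $(u,w)=(U,W)(x-ct)$ of \eqref{sys} with
$$
(U,W)(-\infty)={\bf e},\qquad (U,W)(\infty)={\bf e}_2 .
$$
No monotonicity or decay rate is required. Let $\Sigma$ be the set of speeds of traveling waves. By \cite[Theorem 1.3]{ISS} (the case without chemotaxis is classical),
\begin{equation}\label{lower}
\Sigma\subset[c_0^*,\infty).
\end{equation}
As in the Lotka-Volterra theory, we say that \eqref{sys} has a {\it minimal wave speed} $c_{\min}$ if $\Sigma=[c_{\min},\infty)$. We call $\min\Sigma$, when it exists, the {\it least wave speed}.

Let $\mathcal X$ be the set of nonnegative $C^1$ pairs $(u_0,w_0)$ which equal ${\bf e}_2$ outside a bounded interval. A subset of $\mathcal X$ is {\it open} if, for every bounded interval $I$, it is relatively open in the $C^1$ norm among the data equal to ${\bf e}_2$ outside $I$.

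\subsection{Standing assumptions and notations}

We describe the coefficients of \eqref{sys} by $a$, $b$ and
$$
\eps=\sqrt{\frac rd},\qquad \theta=\frac{\chi_2(\mu_1+\mu_2)}{r},\qquad \sigma=\sqrt{dr},\qquad \ell=\frac{\sqrt\lambda}{\eps},\qquad B_i=\frac{\chi_1\mu_i}{2\sqrt\lambda}\quad(i=1,2).
$$
Let $P=(a,b,\sigma,\ell,B_1,B_2)$, and let $\mathcal P$ be the set of such vectors with $\sigma,\ell>0$, $B_1,B_2\ge0$ and {\bf (E)} or {\bf (C)}. A statement holds {\it near $P_0\in\mathcal P$} if there is $\eps_0>0$ such that it holds under the assumption

\medskip
\noindent{\bf (H)} \quad $|P-P_0|+\eps+\theta<\eps_0$.
\medskip

The positive coefficients satisfying {\bf (H)} form a nonempty open subset of $(0,\infty)^9$. For instance, take $P$ close to $P_0$ with $B_1,B_2>0$, take $\eps$ small, and put
$$
d=\sigma/\eps,\quad r=\sigma\eps,\quad\lambda=\eps^2\ell^2,\quad\mu_i=B_i,\quad\chi_1=2\eps\ell,\quad\chi_2=\eps^2 .
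$$
Under {\bf (H)}, the numbers $r$, $\chi_1\mu_j$ and $\chi_2\mu_j/r$ are $O(\eps_0)$. Hence the hypotheses (H1), (H4) and (H2) or (H3) of the existence theorem of \cite{ISS} hold near every $P_0$.

Given a point of $\mathcal P$ and $c>0$, put $k=c/\sigma$. Let $W_c$ be the increasing $C^1$ solution of
\begin{equation}\label{profile}
W''+kW'+f(y,W)=0,\qquad
f(y,W)=\begin{cases}f_-(W)=W\big(1-b-(1-ab)W\big),&y<0,\\ f_+(W)=W(1-W),&y>0,\end{cases}
\end{equation}
with $W(-\infty)=w^*$ and $W(\infty)=1$ (see Lemma \ref{lem-profile}). Define
$$
\mathcal K[\phi](y)=\ell\int_\R{\rm sgn}(z)e^{-\ell|z|}\phi(y+z)\,dz,\qquad U_c=(1-aW_c){\bf 1}_{y<0},\qquad \beta_c=\mathcal K[B_1U_c+B_2W_c],
$$
and
\begin{equation}\label{Phi}
F_c(y)=2\sqrt{1-aW_c(y)}+\beta_c(y),\qquad \Phi(c)=\sup_{y\ge0}F_c(y).
\end{equation}
Thus $F_c(y)$ is the local Fisher-KPP speed of the invader plus its chemotactic drift, at distance $y$ ahead of a sharp front moving with speed $c$.

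\subsection{Statements of the main results}

The first theorem determines $\Sigma$ away from the roots of $c=\Phi(c)$.

\begin{theorem}\label{thm-set}
Let $P_0\in\mathcal P$ and let $\Phi$ be the associated function. Let $K_+\subset\{c>0:c>\Phi(c)\}$ be closed and $K_-\subset\{c>0:c<\Phi(c)\}$ be compact. Then, near $P_0$, the set $\Sigma$ is closed and nonempty, contains $K_+$, and is disjoint from $K_-$.
\end{theorem}

The second shows that the chemical can change the least speed in either direction.

\begin{theorem}\label{thm-updown}
Assume {\bf (E)} or {\bf (C)} and let $\sigma>0$. There is $\delta_0>0$ such that, given $N,\delta>0$, the following hold for all large $d$ and $r=\sigma^2/d$.
\begin{itemize}
\item[(i)] $c_0^*+\delta_0\le c_{LV}\le2$.
\item[(ii)] There are $\lambda,\mu_i,\chi_i>0$, with $\chi_i\mu_j<\delta$ for all $i,j$, for which $\min\Sigma>N$.
\item[(iii)] There are $\lambda,\mu_i,\chi_i>0$, with $\chi_i\mu_j<\delta$ for all $i,j$, for which $[c_0^*+\delta,\infty)\subset\Sigma$.
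\end{itemize}
\end{theorem}

The next two theorems are our principal results.

\begin{theorem}\label{thm-gap}
Let $N\ge2$ and $0<\delta<1/2$. In each of the cases {\bf (E)} and {\bf (C)} there are positive numbers $c_1,c_2,c_3$ with
$$
c_2>4c_1,\qquad c_3>Nc_2,
$$
and a nonempty open set $\mathcal O\subset(0,\infty)^9$ of coefficients, on which $\chi_i\mu_j<\delta$ for all $i,j$, with the following property. For coefficients in $\mathcal O$, the set $\Sigma$ coincides with
$$
[c_1,c_2]\cup[c_3,\infty)
$$
outside the three intervals $|c-c_j|<\delta c_1$. In particular, \eqref{sys} has no minimal wave speed.
\end{theorem}

\begin{theorem}\label{thm-spread}
The numbers $c_j$ and the set $\mathcal O$ in Theorem \ref{thm-gap} can be chosen so that the following also holds. For coefficients in $\mathcal O$ there are nonempty open sets $\mathcal X_1,\mathcal X_3\subset\mathcal X$ such that, for $j=1,3$, every solution of \eqref{sys} with initial datum in $\mathcal X_j$ is global and satisfies
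$$
\lim_{t\to\infty}\ \sup_{|x|\le(c_j-\delta c_1)t}|(u,w)(t,x)-{\bf e}|=0,\qquad
\lim_{t\to\infty}\ \sup_{|x|\ge(c_j+\delta c_1)t}|(u,w)(t,x)-{\bf e}_2|=0 .
$$
In particular, \eqref{sys} has no spreading speed independent of the initial datum.
\end{theorem}

In these examples the signal comes almost entirely from the invader. Behind a slow front, the invader reaches its full density within the range of the signal, and its attraction holds the front back. Behind a fast front, the resident has had no time to decline, so the invader is sparse within that range and the attraction is weak. Each regime therefore sustains itself.

The examples have $a$ and $b$ close to $1$ and $d/r$ large. We do not determine $\Sigma$ inside the three small intervals, and we do not prove convergence to a wave. The case where $\chi_1,\chi_2\to0$ with all other coefficients fixed is not addressed.

Several ingredients have precedents. The local speed in \eqref{Phi} comes from the geometric optics of KPP equations \cite{ES}. Henderson \cite{Hen} used a long signal range, and the monotonicity of a wave where it is small, to obtain speed-up by repulsion. A singular limit of the Lotka-Volterra system with very unequal diffusivities is studied in \cite{HS}. The squeezing argument of Lemma \ref{lem-liouville} and the use of Schauder's theorem between barriers follow \cite{ISS}. In combustion theory, Bonnet \cite{Bon} found several flame speeds in another system without a comparison principle. We know of no earlier example of either phenomenon in Theorems \ref{thm-gap} and \ref{thm-spread} for \eqref{sys}.

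Section \ref{s2} contains preliminary lemmas, and Section \ref{s3} the barriers and the fixed point construction. Theorems \ref{thm-set} and \ref{thm-updown} are proved in Section \ref{s4}, Theorem \ref{thm-gap} in Section \ref{s5}, and Theorem \ref{thm-spread} in Section \ref{s6}. Two lemmas on ordinary differential equations are proved in the Appendix.

\section{Preliminary lemmas}\label{s2}

In this section and the next, $P_0$ is fixed and all statements about \eqref{sys} are understood near $P_0$. The change of variables $(\tau,y)=(\eps t,\eps x)$ preserves speeds and turns \eqref{sys} into
\begin{equation}\label{scaled}
\begin{cases}
\eps u_\tau=\eps^2u_{yy}-\eps\beta u_y+(g-u)u,\qquad g:=1-aw-\eps\beta_y,\\
\sigma^{-1}w_\tau=w_{yy}-\alpha w_y+(1-\alpha_y-bu-w)w,
\end{cases}
\end{equation}
where
$$
\beta=\chi_1v_x=\mathcal K[B_1u+B_2w],\qquad \alpha=\frac{\chi_2v_x}{\sigma}=\frac{\chi_2}{2\ell r}\mathcal K[\mu_1u+\mu_2w].
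$$
We have
\begin{equation}\label{Kprime}
\mathcal K[\phi]'(y)=\ell^2\int_\R e^{-\ell|z|}\phi(y+z)\,dz-2\ell\phi(y).
\end{equation}
Put $B=B_1+B_2$. If the oscillations of $u$ and $w$ are at most $\Omega$, then
\begin{equation}\label{drift}
|\beta|\le B\Omega,\qquad|\beta_y|\le2\ell B\Omega,\qquad|\alpha|\le\frac{\theta\Omega}{2\ell},\qquad|\alpha_y|\le\theta\Omega .
\end{equation}
For $u,w\ge0$, \eqref{Kprime} also gives
$$
g-u\le1-(1-2\eps\ell B_1)u,\qquad 1-\alpha_y-bu-w\le1-(1-\theta)w .
$$
By scalar comparison, solutions with initial values in $[0,2]^2$ are global and stay in $[0,2]^2$. Bounded nonnegative solutions defined for all $\tau\in\R$ satisfy
\begin{equation}\label{apriori}
u\le1+O(\eps)\le 2,\qquad w\le1+2\theta .
\end{equation}

\begin{lemma}\label{lem-liouville}
Let $(u,w)$ solve \eqref{scaled} on $\R^2$ with values in $[0,2]^2$.
\begin{itemize}
\item[(i)] If $\inf u>0$, and in case {\bf (C)} also $\inf w>0$, then $(u,w)\equiv{\bf e}$.
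\item[(ii)] If $u\equiv0$ and $\inf w>0$, then $w\equiv1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $l_1,L_1$ and $l_2,L_2$ be the infima and suprema of $u$ and $w$, and let $\Omega=\max_i(L_i-l_i)$. By \eqref{drift}, $|\eps\beta_y|$ and $|\alpha_y|$ are at most $\omega:=(2\eps\ell B+\theta)\Omega$. In (i), comparison with logistic equations started in the distant past gives
$$
L_1\le1-al_2+\omega,\qquad l_1\ge1-aL_2-\omega,\qquad L_2\le(1-bl_1+\omega)_+,
$$
and $l_2\ge1-bL_1-\omega$ if $l_2>0$. In case {\bf (C)} this yields $\Omega\le\max\{a,b\}\Omega+2\omega$. In case {\bf (E)}, both $L_2$ and $L_1-l_1$ are at most $aL_2+2\omega$, so $\Omega\le2\omega/(1-a)$. In either case $\Omega=0$, and the constant solution is ${\bf e}$. In (ii) we get $1-\omega\le l_2\le L_2\le1+\omega$, and again $\Omega=0$.
\end{proof}

\begin{lemma}\label{lem-profile}
For every $c>0$, \eqref{profile} has exactly one $C^1$ solution $W_c$ with $0\le W_c\le1$ and $\liminf_{y\to\infty}W_c>0$. It satisfies $W_c'>0$, $W_c(-\infty)=w^*$, and $0<1-W_c(y)\le e^{-ky}$ for $y\ge0$. Both $W_c$ and $F_c$ depend continuously on $c$, uniformly on $[0,\infty)$. In particular $\Phi$ is continuous, and $c_0^*\le\Phi\le2+B$.
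\end{lemma}

The proof is given in the Appendix.

\section{Super- and sub-solutions}\label{s3}

Fix $c\ge c_0^*$ and put $q=(c-\beta)/2$. In the variable $y$, wave profiles solve
\begin{align}
\eps^2U''+2\eps qU'+(g-U)U&=0,\label{U}\\
W''+(k-\alpha)W'+(1-\alpha'-bU-W)W&=0.\label{W}
\end{align}
For $U>0$ and $p=-\eps U'/U$, equation \eqref{U} is equivalent to
\begin{equation}\label{ric}
\eps p'=p^2-2qp+g-U .
\end{equation}
Set
$$
\eta=\frac{1-a}4,\quad Q=c+2B+1,\quad \kappa=\frac{2\eta}Q,\quad k_0=\frac{c_0^*}{2\sigma},\quad \overline u(y)=\eta\min\{1,e^{\kappa(1-y/\eps)}\}.
$$
Let $y_0$ be the least nonnegative number with $b\overline u(y_0)\le\eps$. Note that $y_0\to0$ as $\eps\to0$ if $c$ stays bounded. Put
$$
\underline w(y)=(1-2\theta-\eps)\big(1-e^{-k_0(y-y_0)}\big)_+ .
$$
Let $\mathcal E_c$ be the convex set of continuous pairs $(u,w)$ such that
$$
\eta\le u\le2\ \text{ on }(-\infty,0],\qquad0\le u\le\overline u\ \text{ on }[0,\infty),\qquad\underline w\le w\le1+2\theta\ \text{ on }\R .
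$$
By \eqref{drift}, whenever $0\le u\le2$ and $0\le w\le1+2\theta$ we have
\begin{equation}\label{coef}
3\eta\le g\le2,\qquad|2q|\le Q,\qquad k-\alpha\ge k_0,\qquad|\alpha'|\le2\theta .
\end{equation}
If also $u\le\overline u$ on $[0,\infty)$, then
\begin{equation}\label{subw}
\underline w''+(k-\alpha)\underline w'\ge0\quad\text{and}\quad1-\alpha'-bu-\underline w\ge0\qquad\text{on }(y_0,\infty).
\end{equation}
Finally, suppose that $p(0)\ge0$ and that $\eps p'\ge-Qp+2\eta$ as long as $p$ stays nonnegative. Then
\begin{equation}\label{decay}
p(y)\ge\kappa(1-e^{-Qy/\eps})\quad\text{and}\quad\eta\exp\Big(-\frac1\eps\int_0^yp\Big)\le\overline u(y)\qquad\text{for }y\ge0 .
\end{equation}

\begin{lemma}\label{lem-E}
We have $c\in\Sigma$ if and only if \eqref{U}--\eqref{W} has a solution in $\mathcal E_c$. Such a solution satisfies $p\ge0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $(U,W)$ be a wave. It satisfies \eqref{apriori}, hence \eqref{coef}. Since $u^*=1-aw^*>\eta$, we may translate it so that $0$ is the leftmost point where $U=\eta$. Then $p(0)\ge0$. As long as $p$ stays nonnegative we have $U\le\eta$, so \eqref{ric} gives $\eps p'\ge-Qp+2\eta$. By \eqref{decay}, $p\ge0$ and $U\le\overline u$ on $[0,\infty)$. The same argument gives $p\ge 0$ on $[0,\infty)$ for any positive solution in $\mathcal E_c$. The set $\{W<\underline w\}$ is a bounded open subset of $(y_0,\infty)$. On it, \eqref{subw} gives $(W-\underline w)''+(k-\alpha)(W-\underline w)'\le0$, so it is empty. Thus $(U,W)\in\mathcal E_c$.

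Conversely, a solution in $\mathcal E_c$ is positive by uniqueness for linear ODEs. Applying Lemma \ref{lem-liouville}(ii) to limits of its translates gives $(U,W)(\infty)={\bf e}_2$. In the same way Lemma \ref{lem-liouville}(i) gives $(U,W)(-\infty)={\bf e}$, once we know that $\inf W>0$ in case {\bf (C)}. In that case, by \eqref{apriori}, $W'\exp\int_0^y(k-\alpha)$ is strictly decreasing wherever $W<(1-b)/2$. Suppose $W(y_1)<(1-b)/2$. If $W'(y_1)\le0$, then $W$ decreases on $[y_1,\infty)$, which contradicts $W(\infty)=1$. If $W'(y_1)>0$, then $W'\ge W'(y_1)$ on $(-\infty,y_1]$, which contradicts $W>0$.
\end{proof}

The next lemma produces a candidate profile for every speed, whether or not a wave exists.

\begin{lemma}\label{lem-fixed}
There is $(U,W)\in\mathcal E_c$, with $U$ positive and $C^1$, which solves \eqref{W} on $\R$ and \eqref{U} on $(-\infty,0)$, and for which
\begin{equation}\label{trunc}
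\eps p'=\min\{p,Q\}\,p-2qp+g-U\qquad\text{on }(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=2b+5$. Given $(u,w)\in\mathcal E_c$, compute $\alpha,\beta,g,q$ from $(u,w)$. Let $W$ on $\R$ and $U$ on $(-\infty,0]$ be the unique bounded solutions of the linear problems
\begin{align*}
-W''-(k-\alpha)W'+AW&=(A+1-\alpha'-bu-w)w,\\
-\eps^2U''-2\eps qU'+AU&=(A+g-u)u,\qquad U(0)=\eta .
\end{align*}
The maps $s\mapsto(A+1-\alpha'-bu-s)s$ and $s\mapsto(A+g-s)s$ are increasing on $[0,2]$. Hence \eqref{coef}, \eqref{subw} and the maximum principle give $\underline w\le W\le1+2\theta$ and $\eta\le U\le2$. For $y\ge0$, solve
$$
\eps p'=\min\{p,Q\}\,p-2qp+g-u,\qquad p(0)=-\eps U'(0^-)/\eta\ge0,
$$
and put $U=\eta\exp(-\eps^{-1}\int_0^yp)$. By \eqref{decay}, $p\ge0$ and $U\le\overline u$. The solution $p$ is global because the right side grows at most linearly for $p\ge0$.

Thus $(u,w)\mapsto(U,W)$ maps $\mathcal E_c$ into itself. Its range is locally uniformly Lipschitz. It is continuous for locally uniform convergence, by \eqref{Kprime}, dominated convergence and uniqueness for the three problems. The Schauder-Tychonoff theorem gives a fixed point.
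\end{proof}

\begin{lemma}\label{lem-limit}
Consider a sequence along which $(P,\eps,\theta,c)\to(P_0,0,0,\bar c)$. Let $(U,W)\in\mathcal E_c$ solve \eqref{W} on $\R$ and \eqref{U} on $(-\infty,0)$. Then $2\sqrt g+\beta\to F_{\bar c}$ uniformly on $[-1,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{W}, $W$ is bounded in $C^2$. So a subsequence converges in $C^1_{\rm loc}$ to some $W_\infty$ with $(1-e^{-k_0y})_+\le W_\infty\le1$. For $y>0$ we have $U(y)\to0$.

Fix $y<0$. Every limit of $x\mapsto U(y+\eps x)$ takes values in $[\eta,2]$ and solves $\phi''+2q_0\phi'+(g_0-\phi)\phi=0$ on $\R$, where $q_0$ is a constant and $g_0=1-aW_\infty(y)$. By comparison with the logistic equation it equals $g_0$. So $U\to(1-aW_\infty){\bf 1}_{y<0}$ boundedly and almost everywhere.

It follows that $W_\infty$ solves \eqref{profile}, and $W_\infty=W_{\bar c}$ by Lemma \ref{lem-profile}. By dominated convergence and \eqref{drift}, $\beta\to\beta_{\bar c}$ locally uniformly. For $y\ge1$ we have $U+|1-W|\le Ce^{-k_0y}+o(1)$, so the convergence of $W$ and $\beta$ is uniform on $[-1,\infty)$. The limit does not depend on the subsequence.
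\end{proof}

\section{Proofs of Theorems \ref{thm-set} and \ref{thm-updown}}\label{s4}

\begin{proof}[Proof of Theorem \ref{thm-set}]
The barriers defining $\mathcal E_c$ are continuous in $c$. So \eqref{lower}, Lemma \ref{lem-E} and elliptic estimates show that $\Sigma$ is closed.

\smallskip
{\bf Step 1.} Fix $\delta\in(0,1]$. We claim that the pair of Lemma \ref{lem-fixed} is a wave if $\eps$ is small, independently of $c$, and
\begin{equation}\label{super}
q\ge\sqrt g+\delta\qquad\text{on }[-\delta,\infty).
\end{equation}
At a point of $[-\delta,\infty)$ where $p=q$, the truncation is inactive and
$$
\eps(p-q)'=g-U-q^2-\eps q'\le-\delta^2+2\eps\ell B<0 .
$$
Hence $p$ can cross $q$ only downwards. If $p(0)\ge q(0)$, then $p\ge q\ge\delta$ on $[-\delta,0]$, so $U(-\delta)\ge\eta e^{\delta^2/\eps}>2$, which is false. Therefore $p<q\le Q$ on $[0,\infty)$. Then \eqref{trunc} coincides with \eqref{ric}, and Lemma \ref{lem-E} gives $c\in\Sigma$.

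\smallskip
{\bf Step 2.} If $c\ge2B+5$, then \eqref{super} holds with $\delta=1$, so $c\in\Sigma$. Thus, if $K_+\subset\Sigma$ failed near $P_0$, there would be a sequence $(P,\eps,\theta,c)\to(P_0,0,0,\bar c)$ with $c\notin\Sigma$ and $\bar c>\Phi(\bar c)$. For some $\delta\in(0,1]$ we have $F_{\bar c}\le\bar c-3\delta$ on $[-\delta,\infty)$. By Lemma \ref{lem-limit}, the pairs of Lemma \ref{lem-fixed} eventually satisfy \eqref{super}, a contradiction.

\smallskip
{\bf Step 3.} If $K_-\cap\Sigma=\emptyset$ failed near $P_0$, there would be such a sequence with $c\in\Sigma$ and $\bar c<\Phi(\bar c)$. By Lemma \ref{lem-E} we may take the waves in $\mathcal E_c$. Choose a nondegenerate compact interval $I\subset(0,\infty)$ on which $F_{\bar c}>\bar c$. On $I$ we have $U\to0$ uniformly. By Lemma \ref{lem-limit} there is $\delta\in(0,1)$ such that eventually $q\le(1-\delta)\sqrt{g-U}$ on $I$. Since $p\ge0$, \eqref{ric} gives
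$$
\eps p'\ge\delta(p^2+g-U)\ge\delta(p^2+2\eta)\qquad\text{on }I.
$$
So $p$ blows up within a distance $O(\eps)$, which contradicts $U>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-updown}]
Here $\eps=\sigma/d$. We apply Theorem \ref{thm-set} at three points $P_0$ with the given $a,b,\sigma$. In (ii) and (iii) we then give $\theta$ and the vanishing $B_i$ small positive values. The products $\chi_i\mu_j$ tend to zero as $d\to\infty$.

(i) Take $B_1=B_2=0$. Since $W_c(0)<1$, we have $\Phi(c_0^*)>c_0^*$. Hence $\Phi(c)>c$ on some interval $[c_0^*,c_0^*+\delta_0]$, which therefore contains no wave speed when $\chi_1=\chi_2=0$. The bound $c_{LV}\le2$ was recalled in the Introduction.

(ii) Take $\ell=1$ and $B_1=0$. The number $\mathcal K[W_c](0)$ is positive and continuous in $c$. For large $B_2$ we get $\Phi(c)>N$ for all $c\in[c_0^*,N]$.

(iii) Take $\ell=c_0^*/\sigma$, $B_1=(1-a)^{-3/2}$ and $B_2=0$. For $c\ge c_0^*$ and $y\ge0$, Lemma \ref{lem-profile} gives
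$$
2\sqrt{1-aW_c(y)}\le c_0^*+(1-a)^{-1/2}e^{-\ell y},\qquad\beta_c(y)\le-B_1(1-a)e^{-\ell y}.
$$
Hence $\Phi=c_0^*$ on $[c_0^*,\infty)$, and we take $K_+=[c_0^*+\delta,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}\label{s5}

We construct points $P_0$ at which $c-\Phi(c)$ changes sign three times. Let $\hat\ell=2/9$. For $0<s\le1$ and $\hat\sigma>0$ put
$$
\psi(s)=2\sqrt s-\frac{2s}{s+\hat\ell}=\frac{2\sqrt s\,(\sqrt s-\frac13)(\sqrt s-\frac23)}{s+\hat\ell},\qquad D(s)=\hat\sigma\Big(\frac1s-s\Big)-\psi(s).
$$
The function $s\psi(s)/(1-s^2)$ vanishes at $0$ and has positive derivative for small $s>0$. Its only zeros in $(0,1)$ are the simple zeros $1/9$ and $4/9$, and it tends to $\infty$ as $s\to1$. So for small $\hat\sigma$ the function $D$ has exactly three zeros $s_3<s_2<s_1$ in $(0,1]$, and
\begin{equation}\label{Dsign}
\{D>0\}=(0,s_3)\cup(s_2,s_1),\qquad D'(s_1)<0,\qquad D'(s_3)<0 .
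\end{equation}
As $\hat\sigma\to0$ we have $(s_1,s_2,s_3)\to(4/9,1/9,0)$, and the numbers $\hat k_j=1/s_j-s_j$ tend to $65/36$, $80/9$ and $\infty$. We fix $\hat\sigma$ so small that $\hat k_2>4\hat k_1$ and $\hat k_3>N\hat k_2$.

Let $\gamma>0$ be small. In this section the constants in $O(\cdot)$ depend only on $\hat\sigma$. Choose
$$
b=1+\gamma^2,\ \ a=1/b\quad\text{in case {\bf (E)}},\qquad\quad b=1-\gamma^2,\ \ a=1-\gamma^3\quad\text{in case {\bf (C)}}.
$$
Put $\Delta=a(1-w^*)$ and $\Gamma=\sqrt{\gamma\Delta}$, and complete $P_0$ by
\begin{equation}\label{example}
\sigma=\hat\sigma\Gamma/\gamma,\qquad\ell=\gamma\hat\ell,\qquad B_1=2\Gamma/\Delta,\qquad B_2=0 .
\end{equation}
We parametrize the speeds $c>0$ by $s\in(0,1)$ through
$$
c=\Gamma\hat\sigma(1/s-s),\qquad\text{so that}\qquad k=\gamma(1/s-s).
$$
Let $Y=(W_c-w^*)/(1-w^*)$. In case {\bf (E)}, $f_-(W)=-\gamma^2W$. In case {\bf (C)}, $f_-(W)=-(1-ab)W(W-w^*)$, with $1-ab=\gamma^2(1+O(\gamma))$ and $1-w^*=O(\gamma)$. So in both cases, for $w^*<W\le1$,
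\begin{equation}\label{fminus}
\frac{f_-(W)}{W-w^*}=-\gamma^2(1+O(\gamma)),\qquad f_-'(W)=-\gamma^2(1+O(\gamma)).
\end{equation}
In both cases $(1-a)/\Delta=O(\gamma^2)$, so
\begin{equation}\label{gY}
1-aW_c=\Delta\big(1-Y+O(\gamma^2)\big).
\end{equation}

\begin{lemma}\label{lem-ex}
For small $\gamma$ we have $\Phi\le3\Gamma$ on $(0,\infty)$. The following hold uniformly for $0<c\le4\Gamma$.
\begin{itemize}
\item[(i)] $1-Y(0)=\gamma s(1+O(\gamma))$. Moreover $Y'=\gamma se^{\gamma sy}+O(\gamma^2)$ for $y\le0$, and $Y'=O(\gamma)$ for $y\ge0$.
\item[(ii)] $c-F_c(0)=\Gamma\big(D(s)+O(\gamma)\big)$.
\item[(iii)] There is $y_1>0$ such that $F_c'(0^+)<0$, $F_c'<0$ on $(0,y_1]$, and $F_c\le O(\sqrt\gamma)\,\Gamma$ on $[y_1,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive functions $n=Y'/Y$ on $y\le0$ and $m=Y'/(1-Y)$ on $y\ge0$ solve
$$
n'=\gamma^2(1+O(\gamma))-kn-n^2,\qquad m'=m^2-km-W_c .
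$$
They neither vanish nor blow up as $|y|$ increases. Hence $n^2+kn$ and $m^2-km$ lie between the infimum and the supremum of the respective zeroth order coefficients:
$$
n^2+kn=\gamma^2(1+O(\gamma)),\qquad Y(0)\le W_c(0)\le m^2-km\le1 .
$$
Since $(\gamma s)^2+k\gamma s=\gamma^2$, we get $n=\gamma s(1+O(\gamma))$. Matching at $0$ gives
$$
1-Y(0)=n(0)Y(0)/m(0)\le n(0)\le2\gamma .
$$
As $\beta_c<0$ on $[0,\infty)$, \eqref{gY} yields $\Phi\le3\Gamma$.

Now let $c\le4\Gamma$. Then $s$ is bounded away from $0$, $k=O(\gamma)$ and $m=1+O(\gamma)$. This gives $Y=e^{\gamma sy}+O(\gamma)$ on $y\le0$, and (i). For $y\ge0$,
$$
\beta_c(y)=-B_1e^{-\ell y}\int_{-\infty}^0\ell e^{\ell z}(1-aW_c)\,dz=-\Gamma e^{-\ell y}\Big(\frac{2s}{s+\hat\ell}+O(\gamma)\Big).
$$
Together with $\sqrt{1-aW_c(0)}=\Gamma\sqrt s\,(1+O(\gamma))$, this proves (ii).

Define $y_1>0$ by $1-Y(y_1)=\gamma^2$. On $(0,y_1]$,
$$
F_c'=-\frac{\sqrt\Delta\,m(1-Y)}{\sqrt{1-Y+O(\gamma^2)}}+O(\gamma)\Gamma\le\big(-C^{-1}\sqrt\gamma+O(\gamma)\big)\Gamma<0 .
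$$
On $[y_1,\infty)$ we have $F_c\le2\sqrt{1-aW_c}=O(\gamma\sqrt\Delta)=O(\sqrt\gamma)\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
By Lemma \ref{lem-ex}(ii) and \eqref{Dsign}, the equation $c=F_c(0)$ has roots $c_1,c_2,c_3$ with $c_j/\Gamma\to\hat\sigma\hat k_j$ as $\gamma\to0$. Note that $\hat\sigma\hat k_j=\psi(s_j)<2$, so these lie in the range of the lemma. For small $\gamma$ they satisfy $c_2>4c_1$ and $c_3>Nc_2$.

Let $c>0$ lie outside the intervals $|c-c_j|<\delta c_1$. If $c>4\Gamma$, then $c>\Phi(c)$. Otherwise $|D(s)|$ is bounded below independently of $\gamma$, and there are two possibilities. If $c\notin[c_1,c_2]\cup[c_3,\infty)$, then $D(s)<0$ and $c<F_c(0)\le\Phi(c)$. If $c\in[c_1,c_2]\cup[c_3,\infty)$, then $D(s)>0$ and $c>F_c(0)$. Since $c\ge c_1$, Lemma \ref{lem-ex}(iii) then gives $c>\Phi(c)$.

Fix $\gamma$ small enough for all this. The result follows from \eqref{lower} and Theorem \ref{thm-set}, with $\mathcal O$ defined by {\bf (H)} for a small $\eps_0$.
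\end{proof}

\section{Proof of Theorem \ref{thm-spread}}\label{s6}

Let $P_0$ be as in Section \ref{s5}, let $c\in\{c_1,c_3\}$, and write $W=W_c$, $U=U_c$. By Lemma \ref{lem-ex}(iii),
\begin{equation}\label{local}
F_c(0)=c,\qquad F_c'(0^+)<0,\qquad\sup_{z\ge z_0}F_c(z)<c\quad\text{for every }z_0>0 .
\end{equation}
We shall show that the invader keeps a sharp edge, which moves with the value of $2\sqrt{1-aw}+\beta$ at that edge. Linearizing this law together with the equation for $w$ gives the operator
$$
\mathcal Ah=Lh+\sigma^{-1}\Lambda(h)W',\qquad Lh=h''+kh'+f_W(z,W)h,
$$
where
$$
\Lambda(h)=-\frac{a\,h(0)}{\sqrt{1-aW(0)}}+aB_1\int_{-\infty}^0\ell e^{\ell z}h(z)\,dz .
$$
We consider $\mathcal A$ in $L^\infty(\R)$ with domain $W^{2,\infty}(\R)$.

\begin{lemma}\label{lem-spec}
If $\gamma$ is small and $c\in\{c_1,c_3\}$, the spectrum of $\mathcal A$ lies in $\{{\rm Re}\,\omega<0\}$.
\end{lemma}

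The proof is given in the Appendix. We fix $\gamma$ so that this lemma also applies. The operator $\mathcal A-\partial_z^2$ is bounded from $C_b^1$ to $L^\infty$. So $\mathcal A$ is sectorial, and the growth of its semigroup is governed by its spectrum \cite[Chapters 2 and 3]{Lun}. Hence, for some $C,\nu_0>0$,
\begin{equation}\label{semigroup}
\|e^{t\mathcal A}h\|_{C^1}\le Ct^{-1/2}e^{-\nu_0t}\|h\|_\infty\qquad(t>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-spread}]
We work with \eqref{scaled}. We first choose $\rho>0$ small and put $\rho_1=\rho^{3/2}$. Then we choose $R$ large and $\eps_0$ small. The constants $C,\nu,z_0$ and those in $O(\cdot)$ depend only on $P_0$. The symbol $o(1)$ denotes terms which tend to zero with $\eps_0+1/R$ for fixed $\rho$, uniformly in time. The difference between $P$ and $P_0$ produces only such terms.

Let
$$
\phi_+(z)=2\exp\Big(-\frac1\eps\int_{\rho_1}^{\max\{z,\rho_1\}}\sqrt{1-aW}\Big).
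$$
For $c=c_j$, let $\mathcal X_j$ consist of the data in $\mathcal X$ which, as functions of $y$, satisfy
\begin{equation}\label{data}
\|w_0-W(|\cdot|-R)\|_{W^{1,\infty}}<\rho^2,\qquad|u_0-(1-aw_0)|<\rho^2\ \text{ on }[-R,R],\qquad u_0<\phi_+(|\cdot|-R).
\end{equation}
This set is open. To see that it is nonempty, obtain $w_0$ from $W(|y|-R)$ by smoothing the small corner at $0$ and cutting off the tails of $1-W$. Then let $u_0$ be $1-aw_0$ times a cutoff which equals $1$ on $[-R,R]$ and vanishes for $|y|\ge R+\rho_1$.

Take a solution with such data. It is global, with values in $[0,2]^2$. Put $G=\sqrt{1-aw}$ and $F=2G+\beta$, and define $X$ by
$$
\dot X=F(\tau,X),\qquad X(0)=R .
$$
Define $\tilde X$ in the same way from the reflected solution $(u,w)(\tau,-y)$. Consider the bounds
\begin{equation}\label{boot}
X\ge R-1,\qquad\|w-W(\cdot-X)\|_{C^1([0,\infty))}\le\rho,\qquad\sup_{y\ge0}\int_y^{y+1}|u-U(\cdot-X)|\le2\rho,
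\end{equation}
together with the same bounds for the reflected solution. They hold strictly at $\tau=0$. While they hold, $(1-a)/2\le G^2\le1$ and $F$ is Lipschitz in $y$, so $X$ and $\tilde X$ can be continued. We assume them on $[0,T]$ and show that they are strict there. By continuity they then hold for all time. By symmetry it suffices to treat $X$. Write $z=y-X(\tau)$.

\smallskip
{\bf Step 1. The local speed.} By \eqref{boot}, $F=F_c(z)+O(\rho)$ for $z\ge-1$. Hence
\begin{equation}\label{speed}
\dot X=c+O(\rho)>0,
\end{equation}
and $X\ge R$. By \eqref{Kprime},
$$
F_y=-\frac{aw_y}{G}+B_1\ell^2\int_\R e^{-\ell|z'|}u(\tau,y+z')\,dz'-2\ell B_1u+o(1).
$$
We discard the nonpositive term $-2\ell B_1u$. Since $W'$ is Lipschitz, \eqref{boot} gives $F_y\le F_c'(0^+)+O(\rho+|z|)$ for $|z|\le1$. By \eqref{local} there are $\nu,z_0>0$ such that $F_y\le-\nu$ for $|z|\le z_0$ and $F\le\dot X-\nu z_0$ for $z\ge z_0$. Therefore
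\begin{equation}\label{margin}
F\le\dot X-\nu\rho_1\quad\text{for }z\ge\rho_1,\qquad F\ge\dot X+\nu\rho_1\quad\text{for }-2\rho_1\le z\le-\rho_1 .
\end{equation}

{\bf Step 2. Barriers for $u$.} Put $q=(\dot X-\beta)/2=G+(\dot X-F)/2$. Let $\phi(z)>0$ and $p=-\eps\phi'/\phi$. Then $\phi$ is a supersolution (subsolution) of the first equation of \eqref{scaled} where
$$
\mathcal N:=p^2-2qp+G^2-\eps p'-\eps\beta_y-\phi
$$
is nonpositive (nonnegative). For $\phi_+$ and $z>\rho_1$ we have $p=\sqrt{1-aW}=G+O(\rho)$. By \eqref{margin},
$$
\mathcal N\le(p-G)^2-(\dot X-F)p+o(1)\le C\rho^2-\nu\rho_1\sqrt{1-a}+o(1)<0 .
$$
Since $u\le2$, comparison gives $u\le\phi_+(z)$.

For a lower barrier, let $\pi(\xi)$ be the maximal solution of
$$
\pi'=\rho^2+{\rm dist}(\pi,[0,1])^2,\qquad\pi(0)=0 .
$$
It is defined on a bounded interval, and at each end it blows up like the reciprocal of the distance to that end. So
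$$
\phi_-(z)=\rho^2\exp\Big(-\int_0^{(z+3\rho_1/2)/\eps}\pi\Big)
$$
vanishes at the ends of its interval of definition, which lies in $[-2\rho_1,-\rho_1]$ for small $\eps$. Its maximum is $\rho^2$, attained at $z=-3\rho_1/2$. On this interval $q=G+O(\rho)$ and, by \eqref{margin}, $0<q\le G-\nu\rho_1/2$. Thus $q\in[0,1]$ and $G^2-q^2\ge3\rho^2$. Hence
$$
\mathcal N\ge(\pi-q)^2+3\rho^2-\pi'-\rho^2-o(1)>0 ,
$$
and $u\ge\phi_-$ by comparison. The same holds at the left edge, and the constant $\rho^2$ is a subsolution. We conclude that
\begin{equation}\label{floor}
u\ge\rho^2\qquad\text{for }-\tilde X+\tfrac32\rho_1\le y\le X-\tfrac32\rho_1 .
\end{equation}

{\bf Step 3. The value of $u$ behind the edge.} Fix $\tau_*\le T$ and $y_*\in[-R/2,X(\tau_*)-2\rho_1]$. Put $g_*=1-aw(\tau_*,y_*)$, and consider the rectangle
$$
|y-y_*|\le\eps^{1/4},\qquad(\tau_*-\sqrt\eps)_+\le\tau\le\tau_* .
$$
The function $w$ is uniformly Lipschitz in $y$ and solves $w_\tau=\sigma w_{yy}+O(1)$, so it is uniformly H\"older continuous in $\tau$. Hence $g=g_*+o(1)$ on the rectangle, and \eqref{floor} holds there. Each of the functions $\pm(u-g_*)-\frac32\rho^2$ is therefore, where positive, a subsolution of
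$$
\phi_\tau=\eps\phi_{yy}-\beta\phi_y-\rho^2\phi/\eps .
$$
These functions are at most $2$. If the rectangle reaches $\tau=0$, they are negative there by \eqref{data}. So they lie below the supersolution
$$
2e^{-\rho^2(\tau-\tau_*+\sqrt\eps)/\eps}+2\,\frac{\cosh((y-y_*)/\sqrt\eps)}{\cosh(\eps^{-1/4})},
$$
which is $o(1)$ at $(\tau_*,y_*)$. Together with $u\le\phi_+$, this proves
\begin{equation}\label{slave}
\big|u-(1-aw){\bf 1}_{z<0}\big|\le2\rho^2+2\cdot{\bf 1}_{|z|\le2\rho_1}\qquad\text{for }y\ge-R/2 .
\end{equation}

{\bf Step 4. The equation for $w$.} Let $\zeta(y)$ be a smooth cutoff which vanishes for $y\le-R/2$, equals $1$ for $y\ge0$, and has $\zeta',\zeta''=O(1/R)$. Put
$$
h=\zeta(y)\big(w-W(z)\big),
$$
regarded as a function of $z$ and of $t=\sigma\tau$. On $[-R/2,0]$, both $W(y-X)$ and $W(-y-\tilde X)$ equal $w^*+o(1)$ in $C^1$. So $w-W(z)=O(\rho)$ in $C^1([-R/2,\infty))$. By \eqref{slave} and Taylor's formula,
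$$
\dot X-c=F(\tau,X)-F_c(0)=\Lambda(h)+O(\rho_1).
$$
From \eqref{scaled} and \eqref{profile},
$$
h_t=h_{zz}+\frac{\dot X}\sigma h_z+\frac{\dot X-c}{\sigma}\zeta W'+\zeta\big[w(1-bu-w)-f(z,W)\big]+o(1).
$$
Here $\zeta W'=W'+o(1)$, and $w(1-bu-w)=f(z,w)$ when $u=(1-aw){\bf 1}_{z<0}$. Using \eqref{slave} again, we obtain
$$
h_t=\mathcal Ah+E,\qquad|E|\le C\rho_1+C{\bf 1}_{|z|\le2\rho_1}.
$$
Let $h_0$ solve $\partial_th_0=\partial_z^2h_0-h_0+E$ with $h_0(0)=h(0)$. The heat semigroup maps $L^{4/3}$ into $C^1_b$ with norm at most $C(t^{-3/8}+t^{-7/8})$, so
$$
\|h_0(t)\|_{C^1}\le C(\rho^2+\rho_1+\rho_1^{3/4})\le C\rho^{9/8}.
$$
The difference $h-h_0$ vanishes at $t=0$. It solves the equation generated by $\mathcal A$ with the source $(\mathcal A-\partial_z^2+1)h_0$, which is $O(\rho^{9/8})$ in $L^\infty$. By \eqref{semigroup},
$$
\|h(t)\|_{C^1}\le C\rho^{9/8}\le\rho/2,
$$
with $C$ independent of $T$. By \eqref{slave}, the integral in \eqref{boot} is at most $\rho/2+2\rho^2+8\rho_1<2\rho$. Thus all the bounds \eqref{boot} are strict, and they hold for all $\tau\ge0$.

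\smallskip
{\bf Step 5. Conclusion.} By \eqref{speed} we may choose $\rho$ so that the velocities of $X$ and $\tilde X$ differ from $c$ by at most $\delta c_1/2$. Let $\tau_n\to\infty$, and take a limit of the translates of the solution by $(\tau_n,y_n)$. It solves \eqref{scaled} on $\R^2$. If $|y_n|\le(c-\delta c_1)\tau_n$, it satisfies $u\ge\rho^2$ and $w\ge w^*-\rho$. If $|y_n|\ge(c+\delta c_1)\tau_n$, it satisfies $u\equiv0$ and $w\ge1-\rho$. By Lemma \ref{lem-liouville} the limit is ${\bf e}$ in the first case and ${\bf e}_2$ in the second. This proves the theorem, once $\eps_0$ in the definition of $\mathcal O$ is small enough for both $c_1$ and $c_3$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem-profile}]
Note that $f_-<0$ on $(w^*,1]$, $f_->0$ on $(0,w^*)$, $f_-'(w^*)<0$, and
\begin{equation}\label{flux}
(e^{ky}W')'=-e^{ky}f(y,W).
\end{equation}
Let $W$ be a solution as in the statement. It is positive by ODE uniqueness. If $W(0)=1$, then $W'(0)=0$ and $W''(0^-)>0$, which contradicts $W\le1$. So $W(0)<1$, and $W<1$ on $[0,\infty)$ by uniqueness. If $W'\le0$ somewhere on $[0,\infty)$, then by \eqref{flux} $W$ decreases from there on and tends to $0$, which is excluded. Hence $W'>0$ on $[0,\infty)$ and $W(\infty)=1$.

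Suppose that $W'$ has a largest zero $y_1<0$. Then $W''(y_1)\ge0$. Since $W(y_1)$ is not an equilibrium, $W(y_1)>w^*$. By \eqref{flux}, $W'(y)\le-C^{-1}e^{-ky}$ for $y\le y_1-1$, which is impossible. So $W'>0$ on $\R$, and $W(-\infty)$ is a zero of $f_-$. If $W(-\infty)=0<w^*$, then $e^{ky}W'$ decreases from the limit $0$ near $-\infty$, a contradiction. Thus $W(-\infty)=w^*$.

Consequently $W'=\Pi_-(W)$ for $y<0$ and $W'=\Pi_+(W)$ for $y>0$. Here $\Pi_-$ describes the unstable manifold of the saddle $(w^*,0)$ for $f_-$, and $\Pi_+$ the stable manifold of the saddle $(1,0)$ for $f_+$. By \eqref{flux}, $\Pi_-$ is defined and positive on $(w^*,1]$, and $\Pi_+$ on $[0,1)$. They vanish at $w^*$ and $1$ respectively, so their graphs cross. Since $\Pi_\pm'=-k-f_\pm/\Pi_\pm$, at every crossing
$$
(\Pi_--\Pi_+)'=(f_+-f_-)/\Pi_+>0 .
$$
So there is exactly one crossing, and it determines $W(0)$. This gives existence and uniqueness.

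The inequality $\Pi_+'\le-k$ gives $W'\ge k(1-W)$ on $[0,\infty)$, hence the exponential bound. Continuity in $c$ follows from this bound, local compactness and uniqueness. Finally $F_c(\infty)=c_0^*$ and $|\beta_c|\le B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-spec}]
Let ${\rm Re}\,\omega\ge0$. All estimates below are uniform in $\omega$, and the parameter $s$ tends to $s_1$ or $s_3$ as $\gamma\to0$. By \eqref{fminus} and Lemma \ref{lem-ex}(i), $f_W(z,W)\le-\gamma^2/2$ on $\R$. So $\omega-L$ is invertible, with inverse of norm at most $2\gamma^{-2}$, and
$$
H=(\omega-L)^{-1}Y'\qquad\text{satisfies}\qquad\|H\|_\infty=O(1/\gamma).
$$
Since $\mathcal A-L$ has rank one, $\omega-\mathcal A$ is invertible unless $\sigma=(1-w^*)\Lambda(H)$. We multiply this equation by $\gamma/\Gamma$ and use \eqref{example}. It then suffices to show that
\begin{equation}\label{evans}
\mathcal D:=\hat\sigma+\frac{1+O(\gamma)}{\sqrt s}H(0)-2\hat\ell\gamma^2\int_{-\infty}^0e^{\ell z}H\,dz\ \ne0 .
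\end{equation}
Let $S$ and $M$ be the roots with larger real part of
$$
S^2+(1/s-s)S=1+\omega/\gamma^2,\qquad M^2-kM=1+\omega .
$$
Then ${\rm Re}\,S\ge s$ and ${\rm Re}\,M\ge1$. Put $J=s/(S+1/s)$, so that $|J|\le\min\{1,1/|S|\}$.

On $z<0$, \eqref{fminus} and Lemma \ref{lem-ex}(i) give
$$
(\partial_z+\gamma S+k)(H'-\gamma SH)=-\gamma se^{\gamma sz}+O(\gamma^2).
$$
Since ${\rm Re}(\gamma S+k)\ge\gamma$, integration from $-\infty$ yields
\begin{equation}\label{left}
H'-\gamma SH=-Je^{\gamma sz}+O(\gamma)\qquad(z\le0).
\end{equation}

On $z>0$,
$$
(\partial_z-M+k)(H'+MH)=-Y'-2(1-W)H .
$$
Let $H_+=\sup_{z\ge0}|H|$. Integration from $\infty$ gives $|H'+MH|\le C\gamma(1+H_+)$ on $[0,\infty)$. Integration from $0$ then gives $H_+\le|H(0)|+C\gamma(1+H_+)$. Combining these with \eqref{left} at $z=0$, we find
$$
(M+\gamma S)H(0)=J+O(\gamma)(1+|H(0)|).
$$
Now $|M+\gamma S|\ge1$, and $|M+\gamma S-1|\le k+\sqrt{|\omega|}+\gamma|S|\le C\gamma|S|$. Since $|JS|\le1$, it follows that
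$$
H(0)=J+O(\gamma).
$$
Next we multiply \eqref{left} by $\gamma e^{\ell z}$ and integrate by parts:
$$
\gamma^2(S+\hat\ell)\int_{-\infty}^0e^{\ell z}H\,dz=\frac J{s+\hat\ell}+O(\gamma).
$$
Substituting in \eqref{evans}, we obtain
$$
\mathcal D=J\,\Theta(S)+O(\gamma),\qquad\Theta(S)=\hat\sigma\,\frac{S+1/s}s+\frac1{\sqrt s}-\frac{2\hat\ell}{(s+\hat\ell)(S+\hat\ell)} .
$$
For ${\rm Re}\,S\ge s$ we have ${\rm Re}\,\Theta(S)\ge\Theta(s)=-D'(s)$, which is positive near $s_1$ and $s_3$ by \eqref{Dsign}. Also $J\Theta(S)\to\hat\sigma$ as $|S|\to\infty$. So $|J\Theta(S)|$ has a positive lower bound independent of $\omega$ and $\gamma$, and $\mathcal D\ne0$ for small $\gamma$.
\end{proof}

\end{document}
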